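# Exact percolation thresholds in two dimensions: the degenerate case

Claude

*Autonomous unpublished manuscript*

**Abstract.** According to the triangle-triangle criterion, a self-dual arrangement of triangles percolates precisely when the corners of a triangle are more likely to be all connected than all separate. Bollobás and Riordan proved this except when both probabilities vanish, so that every triangle holds exactly one bond. We show that in this case there is no infinite cluster, on any self-dual arrangement, provided each of the three bonds can occur. The proviso cannot be dropped, and on the triangular arrangement the phase diagram is now complete. The result follows from a non-coexistence theorem for arbitrary periodic arrangements, which needs no symmetry, positive correlations or finite energy.

## 1. Introduction

Percolation is among the simplest models with a phase transition. Connections are made at random on an infinite lattice, and the model is said to percolate if an infinite cluster appears. Almost everything known exactly about the location of this transition in the plane rests on duality, beginning with the star-triangle arguments of Sykes and Essam [1] and Wierman [2].

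Scullard [3], Ziff [4] and Chayes and Lei [5] extended those arguments to triangular cells with arbitrary, possibly correlated, contents. Ziff and Scullard [6] then proposed that one equation gives the threshold on every self-dual arrangement of such cells. Wierman and Ziff [7] proved this for a class of independent bond models, and Bollobás and Riordan [8] proved it for correlated cells. Their statement has one explicit exception [8, Example 1.2]: the degenerate case in which a triangle is never fully connected and never empty. The simplest instance is the triangular lattice with one bond chosen uniformly in each up-pointing triangle. To our knowledge it has remained unknown whether even this model percolates.

The usual tools do not apply. The states of a triangle are mutually incomparable, so neither the Harris inequality nor its generalization in [8] is available. A bond cannot be added without removing another, so there is no finite energy. Sheffield's theorem that primal and dual infinite clusters cannot coexist [9, 10] assumes positive correlations and can fail without them [11]. The recent theorem of Klausen and Kravitz [12] avoids that assumption but concerns only the half-plane.

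In this paper we treat the degenerate case on all self-dual arrangements. There are two new steps. We show that a forbidden connection can always be imitated by rearranging bonds within a bounded distance, and we turn this into a correlation inequality.

## 2. Triangle-triangle transformation

An *arrangement* is a connected, locally finite, doubly periodic family of triangles in the plane that meet only at corners. We take the period lattice to be $\mathbb Z^2$ and measure distance in the maximum norm. Each triangle $ABC$ independently takes one of five states:

- *full* (all corners connected), with probability $t$;
- *empty* (no corners connected), with probability $e$;
- one of the single bonds $BC$, $CA$, $AB$, with probabilities $a$, $b$, $c$.

These five numbers form the *generator*, which may vary periodically from triangle to triangle. A *configuration* uses only states of positive probability.

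The dual arrangement has a vertex in every face and a reversed triangle $A'B'C'$ over every triangle, with $A'$ across the side $BC$. Dual corners are connected when no original connection separates them, so the dual generator is obtained by exchanging $t$ and $e$. An arrangement is *self-dual* if it is isomorphic to its dual as a periodic plane figure with labelled corners. If it carries the same generator throughout, the model is isomorphic to its dual when

$$t=e. \tag{1}$$

This is the criterion of [6]. It is proved in [8] that, if $(t,e)\ne(0,0)$, such a model percolates if and only if $t>e$. We prove the following.

**Theorem 1.** *Place the same generator in every triangle of a self-dual arrangement. Unless $t=e=0$ and $abc=0$, the model percolates if and only if $t>e$. On the triangular arrangement, every generator with $t=e=abc=0$ percolates.*

The new case comes from a statement that does not require self-duality.

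**Theorem 2.** *On any arrangement, suppose that every triangle satisfies*

$$te>0\quad\text{or}\quad abc>0. \tag{2}$$

*Then the model and its dual do not both percolate.*

Condition (2) is invariant under duality, and we assume it in Sections 3–6.

As in [8], we thicken vertices to black regions and faces to white regions, and colour each triangle according to its state. Black components are then clusters and white components are dual clusters. We draw the interfaces in general position with respect to the integer grid.

## 3. Forks and combs

Let $G$ be the periodic plane graph with a node for each vertex (a *site*) and for each triangle (a *cell*), and with three edges joining each cell to its corners. A state opens none, two or all of the edges of a cell.

A *hub* is a site, or a cell with $t>0$. A *defect* of a subgraph is a cell that has degree three in it but is not a hub. By (2), every subgraph without defects is contained in a configuration. In particular, every finite self-avoiding path is open with positive probability.

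By periodicity, any polygonal curve is followed at bounded distance by a walk in $G$. Hence every sufficiently wide square annulus contains a cycle around its hole, and $G$ has one end.

A *fan* from a node $v$ to a set $X\not\ni v$ is a family of paths that start at $v$, are otherwise disjoint, and meet $X$ only at their last nodes. We use Menger's theorem and its refinement by Perfect [13]: given a two-path fan and a three-path fan from $v$ to $X$, there is a three-path fan whose ends include those of the two-path fan.

A node is *core* if it starts three otherwise disjoint infinite paths, its *legs*. A *fork* is a core hub.

**Lemma 1.** *If the model percolates, then $G$ has a fork.*

*Proof.* Core nodes exist, because $G$ contains three disjoint rays and a tree joining their tails has such a node. Suppose that no core node is a hub. Let $Y$ be a component of the graph left when the core nodes are deleted.

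If $Y$ were adjacent to three core nodes, some $z\in Y$ would have a fan to them. As $z$ is not core, at most two other nodes separate it from infinity. They miss one path of the fan, and so separate a core node from infinity, which is impossible. Thus $Y$ is adjacent to at most two core nodes. Since $G$ has one end and infinitely many core nodes, $Y$ is finite. A core cell has at most one edge into $Y$, because only one of its legs could get out again.

An infinite open path therefore visits infinitely many core cells. The edge by which it leaves one determines both the next core cell and the edge by which it enters. That cell has not been examined before. With probability bounded below its state omits the entering edge, and otherwise its state determines the exit. So the path stops almost surely. ∎

We need two consequences of having a fork $v$. First, surround $v$ by three disjoint cycles. Deleting two nodes other than $v$ spares a leg and a cycle, so $v$ stays joined to a whole cycle. Menger's theorem gives the following.

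**Fan rule.** *There is a three-path fan from $v$ to any set $X\not\ni v$ that meets all three cycles. The same holds if $X$ consists of the ends of three disjoint paths, each meeting all three cycles. Only the cycles, these paths, and the legs up to the outermost cycle are used.*

Second, put $v_i=v+(iL,0)$, and take large constants $\lambda\ll L$ with $L$ an integer. Choose disjoint paths following the segments from $v_i+(\lambda,0)$ to $v_{i+1}-(\lambda,0)$ and the upward rays from $v_i+(0,\lambda)$. Surround each $v_i$ by three cycles crossing the three paths that end near it. Cut these paths where they first meet the outermost cycle from outside, and replace their inner pieces by a fan from $v_i$. The result is a *comb*: a path through all the $v_i$, the *spine*, with a *tooth* running upward from each $v_i$.

## 4. Local repair

Let $N$ be a finite set of cells. A *boundary site* of $N$ is a site adjacent to cells both in and out of $N$. For subgraphs $x,y$, write $x\le_N y$ if they agree off $N$ and any two boundary sites joined through $N$ in $x$ are also joined through $N$ in $y$. This relation is preserved when $N$ is enlarged.

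**Lemma 2.** *Suppose $G$ has a fork. There is an $n$ with the following property. Let $T$ be a cell, $N$ the set of cells within distance $n$ of $T$, and $\eta$ any subgraph. Then there is a subgraph $\eta'\ge_N\eta$ that has no new defects and in which $T$ is not a defect.*

*Proof.* We work in the subgraph formed by the cells of $N$ and their edges. Among all $F\ge_N\eta$ without new defects, choose one with the fewest edges. It is a forest whose leaves are among the $O(n)$ boundary sites. Cutting it at boundary sites and at nodes of degree at least three divides it into $O(n)$ paths, which we call *segments*. By minimality:

$(*)$ no segment can be shortened by a path that avoids the other segments.

*Step 1: $F$ has $o(n^2)$ edges.*

Fix a large $\ell$ and tile the plane by squares $Q$ of side $\ell$. Let $Q'$ and $Q''$ be the concentric squares of sides $3\ell$ and $5\ell$. Choose a fork $v$ in $Q$ and three disjoint cycles in $Q''$ surrounding $Q'$. Let $H$ be the subgraph induced by the nodes in $Q''$, let $h$ be their number, and let $H^+$ be induced by the nodes within $h$ steps of $H$.

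For all but $O_\ell(n)$ of the squares meeting $F$, the graph $H^+$ contains no boundary site and no end of a segment. We consider only these squares. If at most one segment meets $Q'$, then $(*)$ shows that $F$ has $O(\ell)$ edges in $Q$. Such squares contribute $O(n^2/\ell)$ edges in all, with a constant independent of $\ell$. Call the other squares *crowded*. It suffices to show that there are $O_\ell(n)$ of them.

In a crowded square, two different segments meet all three cycles. Call the components of $F\cap H^+$ *strands*. They are paths with ends outside $H$. Suppose a path in $H$ meets $F$ only at its ends, and these lie on different strands. Then they lie on different segments. Otherwise, by $(*)$, they would be at most $h$ steps apart along their segment, and hence on one strand.

If $v\notin F$, the fan rule gives a three-path fan in $H$ from $v$ to $F$. We say that $Q$ is of the *first kind* if this fan ends on three different strands, and so on three different segments.

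In all other cases there is a strand $\tau$, part of a segment $\sigma$, such that $v$ lies on $\tau$ or two paths of the fan end on $\tau$. Then $H\cup\tau$ contains a fan from $v$ to the two ends of $\tau$ that avoids the other strands. Let $X$ consist of these two ends and the nodes of the other strands in $H$. This set meets all three cycles.

By the fan rule and Perfect's theorem, $H\cup\tau$ contains a fan from $v$ to both ends of $\tau$ and to a node $z$ of another strand. This fan contains a path in $H$ from $\tau$ to $z$ that meets $F$ only at its ends, so $z$ lies on a segment $\sigma'\ne\sigma$. Thus $\sigma$ can be rerouted through $v$, and $v$ joined to $\sigma'$, inside $H^+$ and without otherwise touching $F$. We say that $Q$ is of the *second kind*, with label $(\sigma,\sigma')$.

Take a maximal family of crowded squares at mutual distances at least $\ell'$, where $\ell'$ is large in terms of $\ell$. No label occurs twice in this family. If one did, we could make both reroutings, add both joining paths, and delete the part of $\sigma'$ between their ends $z_1$ and $z_2$. The ends of $\sigma'$ would remain connected through $\sigma$. The nodes $z_1,z_2$ would still have degree two, and the only new branch points would be hubs. We would add $O_\ell(1)$ edges and remove at least a constant times $\ell'$, contradicting minimality.

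Now contract the interior of each segment to a point. The fans of the first kind form a simple bipartite planar graph in which every $v$ has degree three. By Euler's formula, they number at most twice the number of segments. The connecting paths of the second kind form a planar graph on the segments, so the labels number at most six times the number of segments. The family therefore has $O(n)$ members, and Step 1 follows.

*Step 2: removing the defect.*

By Step 1 and averaging, some ball about $T$, of radius between $n/2$ and $3n/4$, is left by only $k=o(n)$ edges of $F$. Let $U$ be its set of nodes, and let $K$ be the set of nodes within $n/4$ of $T$. Take a largest family $\mathcal P$ of edge-disjoint paths in $G$ that enter $U$ by an edge of $F$, stay in $U$, and stop on reaching $K$.

The max-flow min-cut theorem gives a set $X$, with $K\subseteq X\subseteq U$, having the following property. Let $J$ consist of the edges between $X$ and $U\setminus X$, together with the edges of $F$ from $X$ to the outside of $U$. Then $|J|=|\mathcal P|\le k$, and each path of $\mathcal P$ uses exactly one edge of $J$, lying outside $X$ before it and inside $X$ after it. Note that $J$ contains every edge of $F$ that leaves $X$.

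Take a piece of the comb with its spine in $K$ and with of order $n$ teeth, cut off inside $U$. Take also of order $n$ disjoint cycles in $U$ that surround $K$ and meet every tooth. We claim that the edges of $J$ can be continued inside $X$ to the hubs $v_i$ by edge-disjoint paths that meet the spine only at their ends.

By Menger's theorem, it is enough to show that no set $Z$ of fewer than $|J|$ edges blocks all such paths. The set $Z$ misses some $P\in\mathcal P$. Since $k=o(n)$, the set $Z\cup J$ also misses a tooth and a cycle. This tooth starts in $X$ and has no edge in $J$, so it lies in $X$. The cycle meets the tooth and lies in $X$ for the same reason. The path $P$ meets the cycle on its way to $K$, necessarily after its edge in $J$. Following $P$ from that edge, then the cycle, then the tooth, we reach a hub $v_i$ while avoiding $Z$. This proves the claim.

Keep the edges of $F$ with both ends outside $X$. Add the spine and those of the new paths that begin with an edge of $F$. Degrees outside $X$ are unchanged, and all edges of $F$ entering $X$ are now joined through the spine, so no required connection is lost. A cell in $X$ that is not a hub lies either on the spine or on at most one new path, since it has only three edges. Hence there is no defect in $X$, and $T\in X$. ∎

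For a set $S$ of cells, let $x^S$ be the subgraph obtained from $x$ by making every cell of $S$ full.

**Lemma 3.** *Suppose $G$ has a fork. There is an $R$ such that, for every finite set $S$ of cells and every finite $N$ containing the cells within distance $R$ of $S$, there is a map $\Phi$ on the configurations of $N$ with these properties:*

1. *$\Phi(x)$ does not depend on the states in $S$, and $\Phi(x)\ge_N x^S$.*
2. *The state of a cell in $\Phi(x)$ depends only on $x$ within distance $R$ of that cell.*

*Proof.* Divide the cells into finitely many classes, say $\kappa$, such that distinct cells of a class are more than $2n$ apart. Start from $x^S$ and treat the classes in turn. At each remaining defect of the current class apply Lemma 2, by a fixed rule that reads only its ball. Then add edges in that ball so that every cell other than a defect has an allowed state.

The balls used in one round are disjoint, and no new defects arise. After $\kappa$ rounds none is left. Take $R=2\kappa n$. ∎

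## 5. A correlation inequality

Consider finitely many finite preordered sets $\Omega_i$, and increasing subsets $\mathcal A,\mathcal B$ of their product. Given laws $\pi_i$ on $\Omega_i\times\Omega_i$, let $W(\pi)$ be the probability of $\mathcal A\times\mathcal B$ under their product. For $0<\gamma\le1/2$, call a law on pairs *$\gamma$-good* if either

- (a) it gives mass at least $\gamma$ to a pair $(y,y')$, where $y$ lies above the whole support of the first marginal and $y'$ above that of the second; or
- (b) it gives mass at least $\gamma$ to every pair in the product of the two supports.

The next lemma combines the generalized Harris lemma of [8], which corresponds to (a), with a form of reverse hypercontractivity [14], which corresponds to (b).

**Lemma 4.** *Suppose that, for each $i$, $\pi_i=\sum_j w_{ij}\pi_{ij}$ and $\pi_i'=\sum_j w_{ij}\pi'_{ij}$ are mixtures with the same weights. Suppose that $\pi_{ij}$ is $\gamma$-good and has the same two marginals as $\pi'_{ij}$. Then $W(\pi)\ge W(\pi')^{2/\gamma}$.*

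*Proof.* By Jensen's inequality we may condition on the indices $j$, and so assume that each $\pi_i$ is good. Put $C=1/\gamma$. Let $\alpha$ be the probability of $\mathcal A$ under the product of the first marginals, and $\beta$ that of $\mathcal B$ under the product of the second. Since $W(\pi')\le\min(\alpha,\beta)\le\sqrt{\alpha\beta}$, it suffices to prove $W(\pi)\ge(\alpha\beta)^C$.

By induction on the number of coordinates, this reduces to

$$\mathbb E\,[f(x)g(x')]^C\ \ge\ [\mathbb Ef(x)\,\mathbb Eg(x')]^C \tag{3}$$

for nonnegative increasing $f,g$ and one pair $(x,x')$ with a good law. In both (a) and (b), some atom of mass at least $\gamma$ maximizes $f$ and $g$ simultaneously on their supports. Scale both maxima to $1$, and put $u=2-\mathbb Ef-\mathbb Eg$.

The right side of (3) is at most $\exp(-Cu)$. Using $fg\ge f+g-1$, and Jensen's inequality away from mass $\gamma$ at that atom, we see that the left side is at least

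$$\varphi(u)=\gamma+(1-\gamma)z^C,\qquad z=\max\{0,\,1-u/(1-\gamma)\}.$$

The weighted arithmetic-geometric mean inequality gives $\varphi\ge z^{C(1-\gamma)}=z^{C-1}$. Hence $\varphi'=-Cz^{C-1}\ge-C\varphi$. As $\varphi(0)=1$, we obtain $\varphi(u)\ge\exp(-Cu)$. ∎

Say that $y$ *$s$-shadows* $x$ if, for every black curve of $x$, there is a black curve of $y$ that stays within distance $s$ of it at all times, for suitable parametrizations.

**Proposition 5.** *Suppose $G$ has a fork. There are constants $s$ and $C$ with the following property. For any events $\mathcal A_1,\dots,\mathcal A_4$ depending on finitely many cells, there is an event $\mathcal C$ with*

$$\mathbb P(\mathcal C)\ge\prod_i\mathbb P(\mathcal A_i)^C, \tag{4}$$

*such that every configuration in $\mathcal C$ $s$-shadows some configuration in each $\mathcal A_i$.*

*Proof.* We treat two events $\mathcal A,\mathcal B$, and obtain an event $\mathcal C$ that again depends on finitely many cells. Iteration then gives the result for four.

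For a set $D$ of cells, let $\pi_D$ be the law of two copies of the model that are equal off $D$ and independent on $D$. We enlarge $D$ from the empty set to all cells in four stages.

Tile the plane by squares of side $9R$, and number them $1,\dots,4$ according to the parities of their coordinates. At stage $k$, define the following sets of cells:

- $S$: those in the tiles numbered $k$, each enlarged by $3R$;
- $E$: those in the tiles numbered $j<k$, each enlarged by $(3-k+j)R$;
- $D_k=E\cup S$.

Put $D_0=\emptyset$. Then $D_4$ contains all cells, and $D_{k-1}$ contains every cell within distance $R$ of $E$.

The *blocks* of stage $k$ are the sets $N$ of cells in the tiles numbered $k$, enlarged by $4R$. They are disjoint, and we order their configurations by $\le_N$. Each remaining cell is a block on its own, with the trivial order and with $\Phi$ the identity.

Write $D=D_{k-1}$ and $D'=D_k$. We show that, for events increasing in this product order,

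$$W(\pi_D)\ge W(\pi_{D'})^{C_0}, \tag{5}$$

with $C_0$ a constant. Blocks have bounded size, so there is an $\varepsilon>0$ such that all atoms of $\pi_D$ and $\pi_{D'}$ on a block have mass at least $2\varepsilon$. We make three replacements in every block, each justified by Lemma 4 with $\gamma=2\varepsilon^2$. Any part of a law that is left unchanged is split into point masses, which are good.

*First replacement.* Let $r$ denote the restriction of a pair $(x,x')$ to the cells of the block outside $S$. It determines $(y,y')=(\Phi(x),\Phi(x'))$. If $x$ and $x'$ agree off $E$, then $y$ and $y'$ agree off $D$, by Lemma 3. Therefore

$$\varepsilon\sum_r\pi_E(r)\,\big[\pi_E(\cdot\mid r)+\delta_{(y,y')}\big]$$

is supported on atoms of $\pi_D$. Its total mass is $2\varepsilon$, so it is a part of $\pi_D$. Each bracket, when normalized, satisfies (a). Replacing $\pi_E(\cdot\mid r)$ by $\pi_{D'}(\cdot\mid r)$ preserves its marginals. Since $\pi_E(r)=\pi_{D'}(r)$, the new law is

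$$(\pi_D-\varepsilon\pi_E)+\varepsilon\pi_{D'}.$$

*Second replacement.* Conditioned on the states off $D$, the normalized measure $\pi_D-\varepsilon\pi_E$ satisfies (b) and has the same marginals as the conditioned $\pi_E$. We may therefore pass to $(1-\varepsilon)\pi_E+\varepsilon\pi_{D'}$.

*Third replacement.* Conditioned on the states off $D'$, this last law satisfies (b) and has the same marginals as the conditioned $\pi_{D'}$. We may therefore pass to $\pi_{D'}$. This proves (5).

Finally, put $\mathcal A^{(4)}=\mathcal A$, and let $\mathcal A^{(k-1)}$ be the upward closure of $\mathcal A^{(k)}$ in the order of stage $k$. Define $\mathcal B^{(k)}$ likewise. These events depend on finitely many cells. By (5) and $\mathcal A^{(k-1)}\supseteq\mathcal A^{(k)}$, $\mathcal B^{(k-1)}\supseteq\mathcal B^{(k)}$,

$$\mathbb P(\mathcal A^{(0)}\cap\mathcal B^{(0)})\ge[\mathbb P(\mathcal A)\,\mathbb P(\mathcal B)]^{C_0^4}.$$

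If $y\ge x$ at one stage, each passage of an open walk of $x$ across a block can be replaced by a passage of $y$ between the same boundary sites. Thus $y$ shadows $x$ at distance $O(R)$. We take $\mathcal C=\mathcal A^{(0)}\cap\mathcal B^{(0)}$. ∎

## 6. Non-coexistence

We now prove Theorem 2. Suppose that both colours percolate. By Lemma 1, the results of Sections 4 and 5 apply to both.

Each colour has a unique infinite cluster, by the argument of Burton and Keane [15]. The number of infinite clusters is almost surely constant. Applying $\Phi$ to a large connected set $S$ changes finitely many states and joins all infinite clusters that meet $S$. If their number were finite and greater than one, it would equal one with positive probability. If it were infinite, some cluster would have at least three ends with positive probability. That is impossible in a periodic model [15; 16, Exercise 7.24].

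The rest adapts the proof of Sheffield's theorem by Duminil-Copin, Raoufi and Tassion [10], with (4) in place of the FKG inequality. Let $h(n,k)$ and $v(n,k)$ be the probabilities of black horizontal and vertical crossings of $[0,n]\times[0,k]$. Let $h^*$ and $v^*$ be their white counterparts. We shall show that

$$\max\{h(n,k),\,v(n,k+1)\}\to1\qquad\text{as }\min(n,k)\to\infty. \tag{6}$$

The same proof applies to white.

**A square-root trick.** Take $s$ and $C$ from Proposition 5 for white curves, with $s$ a positive integer. Fix $\varepsilon>0$ and put $\varepsilon'=(3\varepsilon)^{1/(4C)}$. Choose $m$ such that the square $\Lambda_x$ of radius $m$ about an integer point $x$ meets the infinite black cluster with probability at least $1-\varepsilon$. Let $\Lambda_x^+$ be the concentric square of radius $m+2s$.

Let $\Pi=[0,n]\times[0,k]$. For a side $\Sigma$, form $\Pi_\Sigma$ by moving $\Sigma$ inward by $2s$ and the other three sides outward by $2s$. For $x$ more than $m+4s$ inside $\Pi$, call $\Sigma$ *likely from $x$* if, with probability at least $1-\varepsilon'$, a black curve in $\Pi_\Sigma$ joins $\Lambda_x^+$ to the moved side $\Sigma$.

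Let $\mathcal S$ be a set of sides. We claim that some side in $\mathcal S$ is likely from $x$ whenever, with probability at least $1-3\varepsilon$, a black curve in $\Pi$ joins $\Lambda_x$ to a side in $\mathcal S$.

Suppose not. For each $\Sigma\in\mathcal S$, with probability greater than $\varepsilon'$, a white curve separates $\Lambda_x^+$ from the moved side in $\Pi_\Sigma$. This curve is closed or has its ends on the other three sides. It has odd intersection number with every curve in $\Pi$ from $\Lambda_x$ to $\Sigma$. The margins of $2s$ ensure that this remains so when its points are moved by at most $s$, since neither curve can pass over an end of the other. Proposition 5 therefore gives an event of probability greater than $3\varepsilon$ on which $\Lambda_x$ is joined in $\Pi$ to no side in $\mathcal S$. This contradiction proves the claim.

**Opposite sides.** By uniqueness, there is an $M>m+10s+2$ such that the following holds with probability at least $1-\varepsilon$. Any two black curves running from the square of radius $m+10s+2$ about $x$ to the boundary of the square of radius $M$ are joined within the latter square.

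Let $\Pi^-$ be the set of integer points of $\Pi$ at distance at least $M'=M+2s+1$ from its boundary. By the claim, some side is likely from each $x\in\Pi^-$.

Suppose $x$ lies on the left side of $\Pi^-$. By uniqueness, with probability at least $1-3\varepsilon$, the square $\Lambda_x$ is joined to $\Lambda_{x-(2M',0)}$ by a black curve whose diameter is bounded independently of $n$ and $k$. This curve leaves $\Pi$. When $\min(n,k)$ is large it cannot reach the right side, nor, if $x$ is a corner of $\Pi^-$, the other distant side. The same reasoning applies all round $\Pi^-$. We can therefore label each $x\in\Pi^-$ with a likely side, so that no boundary point is labelled with a side opposite to one on which it lies.

By the Hex theorem [17], with diagonal neighbours allowed, either the points labelled left or right cross $\Pi^-$ horizontally, or those labelled top or bottom cross it vertically. In both cases two neighbouring points have opposite labels.

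If these labels are left and right, translate the event for the right side by $(8s,0)$. Joining the two curves by the choice of $M$ gives

$$h(n+4s,k+4s)\ge1-2\varepsilon'-\varepsilon.$$

If they are bottom and top, translate the event for the top side by $(0,8s+1)$. This gives the same bound for $v(n+4s,k+4s+1)$. Since $\varepsilon$ is arbitrary, (6) follows.

**The contradiction.** Choose $k_0$ such that the maximum in (6) exceeds $1/2$ for both colours whenever $n,k\ge k_0$. Finite paths of either colour are open with positive probability, and distant regions are independent. Hence $h(n,k_0)\to0$ as $n\to\infty$, while $h(n,k)\to1$ as $k\to\infty$ with $n$ fixed.

We can thus find $n,k\ge k_0$ with $h(n,k)\le1/2<h(n,k+1)$. By (6), $v(n,k+1)>1/2$. Black and white curves cannot cross, so

$$h^*(n,k)\le h^*(n,k+1)<1/2.$$

The white version of (6) now gives $v^*(n,k+1)>1/2$, whence $h(n,k+1)<1/2$. This contradiction proves Theorem 2. ∎

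## 7. Self-dual lattices

Theorem 1 now follows. For $(t,e)\ne(0,0)$ it is the result of [8]. If $t=e=0$ and $abc>0$, the model is isomorphic to its dual, so by Theorem 2 it does not percolate.

It remains to consider $t=e=0$ and, say, $a=0$ on the triangular arrangement. Every site is the corner $A$ of exactly one triangle, whose bond leads from it to $B$ or $C$. Both steps advance in a common direction, so every site starts an infinite open path. This completes the proof. ∎

Table 1 collects the results.

| generator | infinite cluster | arrangements | proof |
|---|---|---|---|
| $t>e$ | yes | all self-dual | [8] |
| $t<e$ | no | all self-dual | [8] |
| $t=e>0$ | no | all self-dual | [8]; also Theorem 2 |
| $t=e=0$, $abc>0$ | no | all self-dual | Theorem 2 |
| $t=e=0$, $abc=0$ | yes | triangular | above |

*Table 1. Percolation on self-dual arrangements of triangles.*

The percolation probability is a decreasing limit of polynomials in the generator, and so is upper semicontinuous. It is therefore continuous at every point of the surface (1) outside the last row of the table. On the triangular arrangement it jumps to $1$ at the points of that row, since they are limits of points where it vanishes.

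As an example, mark one bond of each triangle uniformly at random. Open the marked bond with probability $1-w$, and each other bond with probability $u$, independently. Then $t=(1-w)u(2-u)+wu^2$ and $e=w(1-u)^2$. On the triangular arrangement, the bow-tie arrangement, or any other self-dual one, this model percolates if and only if

$$u(2-u)>w(1-u^2). \tag{7}$$

Setting $w=1-u$ recovers the threshold $2\sin(\pi/18)$ of [1]. The critical curve ends at $u=w=0$, the model with one uniformly chosen bond per triangle. This is the point of (7) that [8] leaves undecided.

The triangle-triangle criterion thus decides percolation on every self-dual arrangement, for every generator in which each pair of corners can be connected. Our proof gives no rate of decay for the cluster size at the threshold. It also leaves the generators with $t=e=abc=0$ unclassified on arrangements other than the triangular one.
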